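\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\rt}{\mathrm{r}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ip}[2]{\left\langle #1 , #2\right\rangle}

\begin{document}

\title[Reflexivity of convex corners]
{Reflexivity of convex corners in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The second anti-blocker theorem of Boreland, Todorov and Winter states that
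a closed convex hereditary set $\cl A$ of positive matrices satisfies
$\cl A^{\sharp\sharp} = \cl A$. We determine its exact range of validity in a
von Neumann algebra $\cl M$, when closedness is weakened to closedness under
suprema of increasing nets. We show that the theorem holds for all such sets
if and only if $\cl M$ is finite. For an individual set it holds if and only
if the set is norm closed, and this is automatic when $\cl A^{\sharp}$ is bounded.
It holds without any restriction if the anti-blocker is formed from the order
continuous functionals on the span of $\cl A$. In all these statements, it is
enough to assume closedness under suprema of commuting nets.
As a consequence, we identify the von Neumann algebras for which Haagerup's
problem on subadditive weights has a positive answer, answer it positively for
finite-valued subadditive weights on every von Neumann algebra, and extend to
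subadditive weights the theorem of Blecher and Choi that normality is
commutatively determined.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

Anti-blocking duality was introduced by Fulkerson \cite{Ful} as a way of pairing
packing problems with covering problems. Its natural setting is provided by the
\emph{convex corners} of Gr\"{o}tschel, Lov\'{a}sz and Schrijver \cite{GLS}: closed convex
subsets of $\bb R^d_+$ that contain, along with any vector, all smaller
non-negative vectors. The duality rests on the \emph{second anti-blocker theorem}
\cite{Knuth}, according to which a convex corner is recovered by forming its
anti-blocker twice.

Motivated by zero-error quantum information theory \cite{DSW}, Boreland, Todorov and Winter
defined convex corners in the matrix algebra $M_d$ \cite{BTW1}.
In \cite[Theorem 4.5]{BTW} they proved that a non-empty set $\cl A$ of positive matrices is
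\emph{reflexive}, that is, equal to its second anti-blocker $\cl A^{\sharp\sharp}$, precisely when it is
closed, convex and hereditary. From this they derived the equality of the fractional chromatic
and the fractional clique numbers of a non-commutative graph, and a formula for the largest
entropy of a state over a convex corner.

The same statement has a parallel history in operator algebra theory.
Haagerup \cite{Haa} proved that every \emph{weak* closed} convex hereditary subset of the positive
cone of a von Neumann algebra $\cl M$ is reflexive, and obtained a similar result for
the predual. Choi \cite{Choi} simplified the proofs and settled the case of duals of
C*-algebras. In infinite dimensions, however, weak* closedness is itself hard to verify.
What is usually available is a monotone convergence property, and for the sublevel sets of a weight
the passage from the latter to the former is the main step in Haagerup's theorem on normal weights.
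Let us call a non-empty convex hereditary subset of $\cl M^+$ a \emph{convex corner} if it contains
the suprema of its bounded increasing nets.
Problem 1.10 of \cite{Haa}, posed there in terms of subadditive weights, is equivalent to the question
whether every convex corner is reflexive.
Bikchentaev \cite{Bik1, Bik2} obtained a positive answer for abelian and for finite dimensional
algebras, as well as a partial result for atomic ones, while Choi and Jo \cite{CJ} recently found a
counterexample in $\cl B(\ell^2)$. In a related direction, Blecher and Choi \cite{BC} (see also \cite{BL})
solved Problem 1.11 of \cite{Haa} by showing that an additive weight is normal as soon as its
restrictions to the abelian von Neumann subalgebras are normal.
To our knowledge, the reflexivity question has remained open for the algebras of type ${\rm II}_1$
and, in general algebras, for convex corners with non-empty interior.

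In the present paper, we settle the question for every von Neumann algebra.
Our main result is that \emph{all convex corners in $\cl M$ are reflexive if and only if $\cl M$ is finite}
(Theorem \ref{th_finite}). For an arbitrary $\cl M$, we show that a convex corner $\cl A$ is reflexive
if and only if it is norm closed (Theorem \ref{th_norm}), and that this is always so when
$\cl A^{\sharp}$ is bounded (Theorem \ref{th_bdd}).
The failure in the remaining cases is caused only by a shortage of functionals:
if all order continuous positive functionals on the span of $\cl A$ are admitted in the anti-blocker,
then the second anti-blocker theorem holds for \emph{every} convex corner in \emph{every}
von Neumann algebra (Theorem \ref{th_order}).
Finally, we prove that a convex hereditary set is a convex corner if and only if its
intersections with the abelian von Neumann subalgebras are reflexive (Theorem \ref{th_diag}).
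Thus, in a finite von Neumann algebra, the non-commutative second anti-blocker relation is
equivalent to the family of its classical instances.
These results contain \cite[Theorem 4.5]{BTW}, Haagerup's reflexivity theorem for subsets of $\cl M^+$,
and the characterisations of normal weights in \cite[Theorem 1.2]{BC};
none of the latter is used in the proofs.

Several of our tools have precedents. Propositions \ref{p_egorov} and \ref{p_lusin} are variants
of the non-commutative Egorov and Lusin theorems \cite{Saito}, \cite[Section II.4]{Tak}.
Egorov's theorem was used in \cite{CHW} to compare order convergence with strong convergence, and
in \cite{BC} to pass from norm to weak* lower semi-continuity for additive weights.
The use of orthogonal series in Section \ref{s_diag} is adapted from \cite{BC}.
The existence of a non-reflexive convex corner in $\cl B(\ell^2)$ is the theorem of Choi and Jo;
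we include a different example because we need some further properties of it.
Theorem \ref{th_order} is an analogue of a theorem of Mori, Amemiya and Nakano on normed lattices \cite{MAN};
for symmetric spaces of operators, the corresponding duality theory is developed in \cite{DDP}.

The material is arranged as follows. Section \ref{s_cc} contains the definitions, a description of the
second anti-blocker in terms of square roots, and the example just mentioned.
In Section \ref{s_refl}, we prove the reflexivity theorems. In Section \ref{s_diag}, we show that
convex corners are detected by abelian subalgebras, and in Section \ref{s_order} we study
the order anti-blocker. Section \ref{s_cons} is devoted to the consequences for subadditive weights and for the
parameters and the entropy defined in \cite{BTW}. The examples in Section \ref{s_ex} show that
our statements are sharp in several respects.

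\subsection{Notation}

Throughout, $\cl M$ is a non-zero von Neumann algebra with identity $I$; no separability
assumptions are made. We write $\cl M^h$ (resp. $\cl M^+$) for its Hermitian (resp. positive) part,
and $\cl M_*^+$ for the cone of all normal positive functionals on $\cl M$.
The $\sigma$-strong topology is given by the seminorms $X\mapsto\omega(X^*X)^{1/2}$, $\omega\in\cl M_*^+$.
A bar over a set always denotes its norm closure.
We write $A_\alpha\uparrow A$ if $(A_\alpha)$ is an increasing net of positive elements with supremum $A$.
The spectral projection of $T\in\cl M^h$ corresponding to a Borel set $\Delta$ is $\chi_\Delta(T)$,
and $P^\perp = I-P$ for a projection $P$.

A \emph{projection-valued measure (PVM)} is a family $(E_i)_{i\in\bb I}$ of mutually orthogonal projections
in $\cl M$ with sum $I$; for a finite set $F\subseteq\bb I$, we let $E_F=\sum_{i\in F}E_i$.
A projection is \emph{$\sigma$-finite} if it is the support of an element of $\cl M_*^+$.
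Every projection is a sum of mutually orthogonal $\sigma$-finite projections.
We will use the following standard facts.

\begin{itemize}
\item[(F1)] A convex subset of $\cl M$ has the same closure in the weak* and in the $\sigma$-strong
topology \cite[Section II.2]{Tak}.

\item[(F2)] If $X$ and $Y$ are Hilbert space operators with $XX^*\le YY^*$ then $X=YC$ for a contraction $C$
\cite{Dou}, which can be chosen in $\cl M$ if $X,Y\in\cl M$. Consequently, if $B\in\cl M^+$ has support $S$,
then $T\mapsto B^{1/2}TB^{1/2}$ is an order isomorphism from $(S\cl MS)^+$ onto the cone of the elements of $\cl M^+$
dominated by a multiple of $B$.

\item[(F3)] The map $\rho\mapsto\rho^{\rm n}$, sending a bounded functional on $\cl M$ to its normal part, is the
multiplication by a central projection of $\cl M^{**}$ \cite[Section III.2]{Tak}. It is thus linear and positive,
fixes the normal functionals, satisfies $\rho^{\rm n}\le\rho$ for $\rho\ge0$, and commutes with the maps
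$\rho\mapsto\rho(C\,\cdot\,C^*)$, $C\in\cl M$.

\item[(F4)] A finite von Neumann algebra is a direct sum of algebras possessing faithful normal tracial states
\cite[Section V.2]{Tak}. The commutant of a finite von Neumann algebra with a cyclic vector is finite
\cite[Section 9.1]{KR}.
\end{itemize}


\section{Convex corners and anti-blockers in $\cl M$}\label{s_cc}

\subsection{Definitions and basic properties}

We first separate the algebraic part of the notion of a convex corner from its closedness properties.

\begin{definition}\label{d_cc}
A non-empty convex set $\cl A\subseteq\cl M^+$ will be called a \emph{pre-corner} if it is
\emph{hereditary}, that is, if $0\le A\le B$ and $B\in\cl A$ imply $A\in\cl A$. A pre-corner $\cl A$ is called
\begin{itemize}
\item[(i)] \emph{radially closed}, if $A\in\cl A$ whenever $tA\in\cl A$ for all $t\in(0,1)$;
\item[(ii)] a \emph{convex corner}, if $A\in\cl A$ whenever $A_\alpha\uparrow A$ for a net $(A_\alpha)$ in $\cl A$.
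\end{itemize}
Pre-corners and convex corners in $\cl M_*^+$ are defined in the same way.
\end{definition}

Note that every pre-corner contains $0$, and every convex corner is radially closed.
We will see in Remark \ref{r_Md} that, for $\cl M=M_d$, our convex corners are exactly those of \cite{BTW}.

\begin{definition}\label{d_ab}
The \emph{anti-blockers} of non-empty sets $\cl A\subseteq\cl M^+$ and $\cl B\subseteq\cl M_*^+$ are
\begin{align*}
\cl A^\sharp &=\{\omega\in\cl M_*^+:\omega(A)\le1\mbox{ for all }A\in\cl A\},\\
\cl B^\sharp &=\{A\in\cl M^+:\omega(A)\le1\mbox{ for all }\omega\in\cl B\}.
\end{align*}
A set is \emph{reflexive} if it coincides with its second anti-blocker.
\end{definition}

The second anti-blocker of a set is a norm closed convex corner containing that set;
for subsets of $\cl M^+$, it is also weak* closed.

\begin{lemma}\label{l_int}
A radially closed pre-corner $\cl A\subseteq\cl M^+$ that contains an invertible element is norm closed.
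\end{lemma}

\begin{proof}
By hereditarity, $rI\in\cl A$ for some $r>0$. Let $A\in\overline{\cl A}$ and $t\in(0,1)$, and choose $B\in\cl A$ with
$t\|A-B\|\le(1-t)r$. Then $tA\le tB+(1-t)rI\in\cl A$. Thus $tA\in\cl A$ for all $t\in(0,1)$, and so $A\in\cl A$.
\end{proof}

Given a pre-corner $\cl A\subseteq\cl M^+$ and $B\in\cl M^+$, we set
\begin{equation}\label{eq_pull}
\cl A[B]=\{T\in\cl M^+:B^{1/2}TB^{1/2}\in\cl A\}.
\end{equation}
This is again a pre-corner, and it is radially closed if $\cl A$ is.

\subsection{Square roots}

The second anti-blocker of a pre-corner $\cl A\subseteq\cl M^+$ is most easily studied through the set
$$\rt(\cl A)=\{X\in\cl M:XX^*\in\cl A\}.$$
By a \emph{$\sigma$-convex combination} we mean a sum $X=\sum_nt_nX_n$, where $(X_n)$ is a norm bounded sequence
in $\cl M$, $t_n\ge0$ and $\sum_nt_n=1$. For such a sum,
\begin{equation}\label{eq_cs}
\sum_nt_nX_nX_n^*-XX^*=\sum_nt_n(X_n-X)(X_n-X)^*\ge0.
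\end{equation}

\begin{lemma}\label{l_root}
Let $\cl A\subseteq\cl M^+$ be a pre-corner. The following hold:
\begin{itemize}
\item[(i)] $\rt(\cl A)$ is convex, and $XC\in\rt(\cl A)$ whenever $X\in\rt(\cl A)$ and $C\in\cl M$ is a contraction;
\item[(ii)] if $\cl A$ is a convex corner then $\rt(\cl A)$ is closed under $\sigma$-convex combinations;
\item[(iii)] if $X\in\cl M$ and $XX^*\in\cl A^{\sharp\sharp}$ then $X$ is in the $\sigma$-strong closure of $\rt(\cl A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) follows by hereditarity from \eqref{eq_cs} and the inequality $XCC^*X^*\le XX^*$.

(ii) If $X_n\in\rt(\cl A)$ for all $n$, then the partial sums of $\sum_nt_nX_nX_n^*$ form an increasing sequence
in $\cl A$. The sum is therefore in $\cl A$, and \eqref{eq_cs} applies.

(iii) Let $A=XX^*$. Suppose that $A$ is not in the weak* closure of the convex set $\cl A-\cl M^+$.
Since this set contains $0$, the Hahn-Banach Theorem yields a Hermitian normal functional $\omega$ with
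$\omega\le1$ on $\cl A-\cl M^+$ and $\omega(A)>1$. Being bounded above on $-\cl M^+$, the functional $\omega$ is positive.
Hence $\omega\in\cl A^\sharp$, which is impossible as $A\in\cl A^{\sharp\sharp}$.

By (F1), there are thus nets $(S_\alpha)\subseteq\cl M^h$ and $(A_\alpha)\subseteq\cl A$ such that
$S_\alpha\le A_\alpha$ and $S_\alpha\to A$ $\sigma$-strongly. Set $R_\alpha=|A-S_\alpha|$.
Then $XX^*\le A_\alpha+R_\alpha$ and, for every normal state $\omega$,
$$\omega(R_\alpha)^2\le\omega\left((A-S_\alpha)^2\right)\to0.$$
Apply (F2) in $M_2(\cl M)$ to the matrices with first rows $(X,0)$ and $(A_\alpha^{1/2},R_\alpha^{1/2})$ and
zero second rows. We obtain contractions $C_\alpha,D_\alpha\in\cl M$ such that
$$X=A_\alpha^{1/2}C_\alpha+R_\alpha^{1/2}D_\alpha.$$
Since $|\omega(R_\alpha^{1/2}D_\alpha)|^2\le\omega(R_\alpha)\to0$ for every normal state $\omega$, the elements
$A_\alpha^{1/2}C_\alpha$ of $\rt(\cl A)$ converge to $X$ in the weak* topology. The claim follows from (i) and (F1).
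\end{proof}

\subsection{A convex corner that is not closed}

The first example of a non-reflexive convex corner was given in \cite{CJ}. The one below will also be used
in the predual and in Example \ref{e_order}. Let $(e_n)_{n\in\bb N}$ be the canonical basis of $\ell^2$, and set
$$v_m=\sum_{n=1}^m2^{-n}e_n\ \mbox{ and }\ v=\sum_{n=1}^\infty2^{-n}e_n.$$
We view vectors as operators from $\bb C$ to $\ell^2$.

\begin{prop}\label{p_example}
There exists a convex corner $\cl C\subseteq\cl B(\ell^2)^+$, consisting of trace class operators, such that
$v_mv_m^*\in\cl C$ for all $m\in\bb N$ and $\frac14vv^*\in\cl C$, but $vv^*\notin\cl C$.
\end{prop}

\begin{proof}
Call a bounded operator $X$ from a Hilbert space $K$ to $\ell^2$ \emph{admissible} if the vectors $2^nX^*e_n$, $n\in\bb N$,
lie in the unit ball of $K$ and converge weakly to a vector of norm at most $\frac12$. Let
$\cl C=\{XX^*:X\mbox{ admissible}\}$. If $A\in\cl C$ then $\ip{Ae_n}{e_n}\le4^{-n}$, so $A$ is of trace class.
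By (F2), if $X$ is admissible and $YY^*\le XX^*$ then $Y$ is admissible. Thus $\cl C$ is hereditary, and
$YY^*\in\cl C$ only if $Y$ is admissible. If $X$ and $Y$ are admissible and $t\in[0,1]$, then so is the row
$(\sqrt t\,X,\sqrt{1-t}\,Y)$; hence $\cl C$ is convex. The operators $v_m$ and $\frac12v$ are admissible,
while $v$ is not, because $2^nv^*e_n=1$ for all $n$.

Suppose that $A_\alpha\in\cl C$ and $A_\alpha\uparrow A$. Let $S$ be the support of $A$ and, using (F2), write
$A_\alpha=A^{1/2}T_\alpha A^{1/2}$ with $T_\alpha\uparrow S$. The vectors $u_n=2^nA^{1/2}e_n$ belong to $S\ell^2$, and
$\|u_n\|^2=\sup_\alpha4^n\ip{A_\alpha e_n}{e_n}\le1$. As $A^{1/2}T_\alpha^{1/2}$ is admissible, the sequence
$(T_\alpha^{1/2}u_n)_n$ has a weak limit $w_\alpha$ with $\|w_\alpha\|\le\frac12$.
Every weak cluster point $w$ of $(u_n)$ satisfies $T_\alpha^{1/2}w=w_\alpha$, and hence $w=Sw=\lim_\alpha w_\alpha$.
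It follows that $(u_n)$ converges weakly to a vector of norm at most $\frac12$, that is, $A\in\cl C$.
\end{proof}


\section{Reflexivity of convex corners}\label{s_refl}

In this section, we characterise the reflexive convex corners, and the von Neumann algebras in which
all convex corners are reflexive. For $\cl G\subseteq\cl M^+$, we denote by $\cl G^\sigma$ (resp. $\cl G^{\rm m}$)
the set of the suprema of all bounded increasing sequences (resp. nets) in $\cl G$.

\subsection{The second anti-blocker theorem}

The next proposition converts the strong approximation in Lemma \ref{l_root} into approximation in norm.
The commutation relations in its statement will be needed in Section \ref{s_diag}.

\begin{prop}\label{p_egorov}
Let $\cl A\subseteq\cl M^+$ be a pre-corner, $A\in\cl A^{\sharp\sharp}$, and $E_1,\dots,E_m$ be mutually orthogonal
$\sigma$-finite projections with sum $E$. There exist projections $Q_k$, $k\in\bb N$, commuting with
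$E_1,\dots,E_m$, such that
$$Q_k\uparrow E\ \mbox{ and }\ A^{1/2}Q_kA^{1/2}\in\overline{\cl A},\ \ k\in\bb N.$$
\end{prop}

\begin{proof}
Let $\omega_i\in\cl M_*^+$ have support $E_i$ and norm at most one. By Lemma \ref{l_root} (iii), there exist
$X_n\in\rt(\cl A)$ such that the operators $Y_n=A^{1/2}-X_n$ satisfy $\omega_i(Y_n^*Y_n)\le4^{-n}$ for all $i$ and $n$. Set
$$B_{i,l}=E_i+\sum_{n=1}^l2^nE_iY_n^*Y_nE_i,\ \ \ l\in\bb N;$$
thus, $\omega_i(B_{i,l})\le2$. The inverses $B_{i,l}^{-1}$, taken in $E_i\cl ME_i$, decrease with $l$ to a positive
operator $S_i$. Let $K_i$ be the difference between $E_i$ and the support of $S_i$. By the Cauchy-Schwarz inequality,
$$\omega_i(K_i)^2=\left|\omega_i\left(K_iB_{i,l}^{-1/2}B_{i,l}^{1/2}\right)\right|^2
\le2\,\omega_i\left(K_iB_{i,l}^{-1}K_i\right)\to_{l\to\infty}0.$$
Hence $K_i=0$, and $S=\sum_{i=1}^mS_i$ has support $E$. The projections $Q_k=\chi_{[1/k,\infty)}(S)$ therefore
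increase to $E$, and they commute with each $E_i$.

Since $S_i\le B_{i,n}^{-1}$ and $2^nE_iY_n^*Y_nE_i\le B_{i,n}$, we have
$$\|Y_nS_iY_n^*\|\le\left\|Y_nB_{i,n}^{-1}Y_n^*\right\|=\left\|B_{i,n}^{-1/2}Y_n^*Y_nB_{i,n}^{-1/2}\right\|\le2^{-n}.$$
As $Q_k\le kS$, it follows that $\|Y_nQ_k\|^2\le km2^{-n}$. Thus, for a fixed $k$, the elements
$X_nQ_kX_n^*$ of $\cl A$ converge in norm to $A^{1/2}Q_kA^{1/2}$.
\end{proof}

\begin{theorem}\label{th_norm}
Let $\cl M$ be a von Neumann algebra.
\begin{itemize}
\item[(i)] If $\cl A\subseteq\cl M^+$ is a pre-corner then
$\cl A^{\sharp\sharp}=\big((\overline{\cl A})^\sigma\big)^{\rm m}$.
If, in addition, $\cl M$ is $\sigma$-finite then $\cl A^{\sharp\sharp}=(\overline{\cl A})^\sigma$.
\item[(ii)] A non-empty subset of $\cl M^+$ is reflexive if and only if it is a norm closed convex corner.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The right hand sides are contained in $\cl A^{\sharp\sharp}$, the latter being a norm closed convex corner.
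Conversely, let $A\in\cl A^{\sharp\sharp}$ and let $(E_i)_{i\in\bb I}$ be a PVM consisting of $\sigma$-finite projections.
By Proposition \ref{p_egorov}, $A^{1/2}E_FA^{1/2}\in(\overline{\cl A})^\sigma$ for every finite set $F\subseteq\bb I$,
and these operators increase to $A$. If $\cl M$ is $\sigma$-finite, we use the PVM whose only member is $I$.

(ii) is immediate from (i).
\end{proof}

\subsection{Finite von Neumann algebras}

In the presence of a trace, the norm closure in Theorem \ref{th_norm} can be dispensed with.
The reason is that, outside a projection of small trace, the error of the approximation takes values in the
range of a projection some positive multiple of which already belongs to $\cl A$.

\begin{lemma}\label{l_trace}
Let $\tau$ be a faithful normal tracial state on $\cl M$, $\cl A\subseteq\cl M^+$ be a pre-corner, and $X$ be in the
$\sigma$-strong closure of $\rt(\cl A)$. For all $t\in(0,1)$ and $\ep>0$, there exists a projection $P\in\cl M$ such that
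$$\tau(P^\perp)\le\ep\ \mbox{ and }\ tXPX^*\in\cl A.$$
\end{lemma}

\begin{proof}
Let $\eta>0$ be given by $(1+\eta)^{-2}=t$. Choose $X_n\in\rt(\cl A)$ with $\tau(|X-X_n|^2)\to0$, and set
$D_m=\frac1m\sum_{n=1}^mX_nX_n^*\in\cl A$. The supports of the operators $D_m$ increase to a projection $S$.
We have $SX_n=X_n$ for all $n$ and hence, $\tau$ being faithful, $SX=X$. Choose $m\in\bb N$ and $\delta>0$ so that the projection
$G=\chi_{[\delta^2,\infty)}(D_m)\le S$ satisfies $\tau(S-G)\le\ep/2$. Since $\delta^2G\le D_m$, we have
$\delta G\in\rt(\cl A)$.

Now choose $n$ so large that $Y=X-X_n$ satisfies $\tau(Y^*Y)\le\eta^2\delta^2\ep/2$.
Let $P_1$ be the projection onto the kernel of $(S-G)Y$, and $P_2=\chi_{[0,\eta\delta]}(|Y|)$.
The projection $P_1^\perp$ is equivalent to the range projection of $(S-G)Y$, which is dominated by $S-G$;
thus, $\tau(P_1^\perp)\le\ep/2$. Since $\eta^2\delta^2P_2^\perp\le Y^*Y$, we also have $\tau(P_2^\perp)\le\ep/2$.
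Hence $P=P_1\wedge P_2$ satisfies $\tau(P^\perp)\le\ep$. Moreover, $YP=SYP=GYP$ and $\|YP\|\le\eta\delta$.
By Lemma \ref{l_root} (i),
$$XP=X_nP+\eta\,(\delta G)\,\frac{YP}{\eta\delta}\in\rt(\cl A)+\eta\,\rt(\cl A)=(1+\eta)\,\rt(\cl A),$$
that is, $tXPX^*\in\cl A$.
\end{proof}

\begin{prop}\label{p_finite}
If $\cl M$ is finite and $\cl A\subseteq\cl M^+$ is a pre-corner then $\cl A^{\sharp\sharp}=(\cl A^\sigma)^{\rm m}$.
If $\cl M$ has a faithful normal tracial state then $\cl A^{\sharp\sharp}=\cl A^\sigma$.
\end{prop}

\begin{proof}
Let $A\in\cl A^{\sharp\sharp}$. By (F4), it suffices to show that $AZ\in\cl A^\sigma$ whenever $Z$ is a central projection for which
$Z\cl M$ has a faithful normal tracial state $\tau$. By Lemma \ref{l_root}, the operator $X=A^{1/2}Z$ is in the $\sigma$-strong closure of
$\rt(\cl A)Z\subseteq\rt(\cl A\cap Z\cl M)$. Lemma \ref{l_trace}, applied in $Z\cl M$, gives projections $P_n\le Z$ with
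$$\tau(Z-P_n)\le2^{-n}\ \mbox{ and }\ \tfrac{n}{n+1}XP_nX^*\in\cl A,\ \ \ n\in\bb N.$$
The projections $R_k=\bigwedge_{n\ge k}P_n$ increase, and $\tau(Z-R_k)\le2^{1-k}$; hence $R_k\uparrow Z$.
The operators $\frac{k}{k+1}XR_kX^*$ belong to $\cl A$ by hereditarity, and they increase to $AZ$.
\end{proof}

We are now in a position to prove the main result of the paper.

\begin{theorem}\label{th_finite}
Let $\cl M$ be a von Neumann algebra. The following are equivalent:
\begin{itemize}
\item[(i)] $\cl M$ is finite;
\item[(ii)] every convex corner in $\cl M^+$ is reflexive;
\item[(iii)] every convex corner in $\cl M_*^+$ is reflexive.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is a consequence of Proposition \ref{p_finite}.

(i)$\Rightarrow$(iii) Let $\cl B\subseteq\cl M_*^+$ be a convex corner and $0\neq\omega\in\cl B^{\sharp\sharp}$.
The separation argument from the proof of Lemma \ref{l_root} (iii) shows that $\omega$ is in the norm closure of $\cl B-\cl M_*^+$.
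Using the Jordan decomposition, we find $\omega_n\in\cl B$ and $\rho_n\in\cl M_*^+$ such that
$\omega\le\omega_n+\rho_n$ and $\|\rho_n\|\le4^{-n}$. As in \cite{Choi}, we pass to a commutant. Let
$$\psi=\sum_{n=1}^\infty\left(2^n\rho_n+\frac{2^{-n}}{1+\|\omega_n\|}\,\omega_n\right)\in\cl M_*^+,$$
let $\pi$ be the GNS representation of $\psi$ with cyclic vector $\zeta$, and set $\cl N=\pi(\cl M)'$.
By (F4), $\cl N$ is finite. The map $\theta$, given by $\theta(T)=\ip{T\pi(\cdot)\zeta}{\zeta}$, is an affine order isomorphism
from $\cl N^+$ onto the cone of the positive functionals dominated by a multiple of $\psi$, and it preserves the
suprema of bounded increasing nets. Thus $\cl A=\theta^{-1}(\cl B)$ is a convex corner in $\cl N^+$.
Write $\omega=\theta(T)$ and $\omega_n=\theta(T_n)$. Then $T_n\in\cl A$ and $T\le T_n+2^{-n}I$ for all $n$, so that
$T\in\cl A^{\sharp\sharp}$. By Proposition \ref{p_finite}, $T\in\cl A$, that is, $\omega\in\cl B$.

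(ii)$\Rightarrow$(i) Suppose that $\cl M$ is not finite. Then it contains an infinite sequence of mutually orthogonal,
equivalent, non-zero projections. If $E$ is their sum, then $E\cl ME\cong\cl N\bar\otimes\cl B(\ell^2)$ for some
von Neumann algebra $\cl N$. Fix a normal state $\nu$ on $\cl N$, and define normal positive maps
$\iota:\cl B(\ell^2)\to\cl M$ and $\Phi:\cl M\to\cl B(\ell^2)$ by
$$\iota(T)=I_{\cl N}\otimes T\ \mbox{ and }\ \Phi(A)=(\nu\otimes{\rm id})(EAE);$$
thus, $\Phi\circ\iota={\rm id}$. With $\cl C$ as in Proposition \ref{p_example}, the set
$\{A\in\cl M^+:\Phi(A)\in\cl C\}$ is a convex corner. It contains the operators $\iota(v_mv_m^*)$ but not their norm limit
$\iota(vv^*)$, and hence it is not reflexive.

(iii)$\Rightarrow$(i) Keep the assumption and the notation of the previous paragraph, and identify $\cl B(\ell^2)_*$ with the trace class.
The convex corner $\{\omega\in\cl M_*^+:\iota_*(\omega)\in\cl C\}$ contains the functionals $\Phi_*(v_mv_m^*)$ but not
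their norm limit $\Phi_*(vv^*)$.
\end{proof}

\subsection{Convex corners with bounded anti-blocker}

We return to an arbitrary von Neumann algebra. With a view to Section \ref{s_diag}, we work with a weak form of the
property in Lemma \ref{l_root} (ii).

\begin{definition}\label{d_almost}
A pre-corner $\cl A\subseteq\cl M^+$ will be called \emph{almost $\sigma$-convex} if, whenever $X$ is a $\sigma$-convex
combination of elements of $\rt(\cl A)$, $E\in\cl M$ is a projection, $\omega\in\cl M_*^+$ and $\ep>0$, there exists a
projection $P\le E$ such that $\omega(E-P)\le\ep$ and $XP\in\rt(\cl A)$.
\end{definition}

By Lemma \ref{l_root}, every convex corner is almost $\sigma$-convex.

\begin{prop}\label{p_lusin}
Let $\cl A\subseteq\cl M^+$ be a radially closed, almost $\sigma$-convex pre-corner with $I\in\cl A^{\sharp\sharp}$.
Then every PVM in $\cl M$ has a refinement $(E_i)_{i\in\bb I}$ with the following property: for each finite set
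$F\subseteq\bb I$, there exist projections $Q_k\in\cl A$, $k\in\bb N$, commuting with all $E_i$, such that $Q_k\uparrow E_F$.
\end{prop}

\begin{proof}
We first claim that, given a projection $E$, a functional $\omega\in\cl M_*^+$, $\ep>0$ and $t\in(0,1)$, there is a projection $P$ with
\begin{equation}\label{eq_lusin}
P\le E,\ \ \omega(E-P)\le\ep\ \mbox{ and }\ t^2P\in\cl A.
\end{equation}
Let $s=1-t$, $Y_0=I$ and $P_0=E$. Suppose that a contraction $Y_n$ and a projection $P_n$ have been constructed.
Since $Y_nY_n^*\in\cl A^{\sharp\sharp}$, Lemma \ref{l_root} (iii) gives $X_n\in\rt(\cl A)$ such that the operator
$T_n=P_n(Y_n-X_n)^*(Y_n-X_n)P_n$ satisfies $\omega(T_n)\le s^22^{-n-2}\ep$. Set
$$P_{n+1}=P_n-\chi_{(s^2,\infty)}(T_n)\ \mbox{ and }\ Y_{n+1}=s^{-1}(Y_n-X_n)P_{n+1}.$$
Then $Y_{n+1}$ is a contraction and $\omega(P_n-P_{n+1})\le2^{-n-2}\ep$. The projection $P'=\bigwedge_nP_n$
satisfies $\omega(E-P')\le\ep/2$, and $Y_nP'=X_nP'+sY_{n+1}P'$ for all $n\ge0$. It follows that $\|X_nP'\|\le2$ and that
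$$tP'=\sum_{n=0}^\infty ts^nX_nP'$$
is a $\sigma$-convex combination of elements of $\rt(\cl A)$. By assumption, there is a projection $P\le P'$ with
$\omega(P'-P)\le\ep/2$ and $tP\in\rt(\cl A)$. This proves \eqref{eq_lusin}.

By \eqref{eq_lusin} and hereditarity, every non-zero projection dominates a non-zero $\sigma$-finite projection $P$ with
$\frac14P\in\cl A$. By Zorn's Lemma, the given PVM has a refinement $(E_i)_{i\in\bb I}$ consisting of projections of this kind.
Let $F\subseteq\bb I$ be finite and non-empty, and consider $\cl A_F=\cl A\cap E_F\cl ME_F$ as a pre-corner in the
von Neumann algebra $E_F\cl ME_F$. It is radially closed and contains $\frac{1}{4|F|}E_F$; by Lemma \ref{l_int}, it is norm closed.
If $\omega\in\cl A_F^\sharp$ then \eqref{eq_lusin}, applied to $E_F$ and $\omega(E_F\,\cdot\,E_F)$, shows that
$\omega(E_F)\le t^{-2}+\ep$ for all $t$ and $\ep$. Thus $E_F\in\cl A_F^{\sharp\sharp}$, and Proposition \ref{p_egorov},
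applied in $E_F\cl ME_F$ with $A=E_F$, provides the projections $Q_k$.
\end{proof}

\begin{theorem}\label{th_bdd}
Let $\cl A\subseteq\cl M^+$ be a convex corner. The following are equivalent:
\begin{itemize}
\item[(i)] $\cl A^\sharp$ is bounded;
\item[(ii)] $\cl A$ contains an invertible element.
\end{itemize}
If these conditions hold then $\cl A$ is reflexive.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) After replacing $\cl A$ by a positive multiple, we may assume that $I\in\cl A^{\sharp\sharp}$.
Let $(E_i)_{i\in\bb I}$ be as in Proposition \ref{p_lusin}. Since $\cl A$ is a convex corner, it contains $E_F$ for every finite set $F$,
and hence it contains $I$.

(ii)$\Rightarrow$(i) We have $rI\in\cl A$ for some $r>0$, and so $\|\omega\|\le1/r$ for all $\omega\in\cl A^\sharp$.

The last statement follows from Lemma \ref{l_int} and Theorem \ref{th_norm}.
\end{proof}


\section{Abelian sections}\label{s_diag}

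In this section, we show that in the definition of a convex corner it suffices to consider commuting nets,
and even nets of the following very special form.

\begin{definition}\label{d_orth}
A radially closed pre-corner $\cl A\subseteq\cl M^+$ will be called \emph{orthogonally closed} if it contains every
$A\in\cl M^+$ for which there exists a PVM $(E_i)_{i\in\bb I}$, commuting with $A$, such that $AE_F\in\cl A$ for all
finite sets $F\subseteq\bb I$.
\end{definition}

The next two lemmas follow the scheme used by Blecher and Choi \cite[Section 2]{BC} to prove that the GNS map of a weight is closed.
In their argument, additivity makes spectral truncations converge in the GNS norm. No such convergence is available here;
instead, we discard at each step a projection that is small with respect to a given normal functional.

For these two lemmas, we fix an orthogonally closed pre-corner $\cl A$ contained in the unit ball of $\cl M$.
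By Lemma \ref{l_root} (i), the set $\fn=\bigcup_{t>0}t\,\rt(\cl A)$ is a right ideal of $\cl M$, and the Minkowski functional
$\|\cdot\|_{\cl A}$ of $\rt(\cl A)$ is a norm on $\fn$ such that
$$\|X\|\le\|X\|_{\cl A}\ \mbox{ and }\ \|XC\|_{\cl A}\le\|X\|_{\cl A}\|C\|,\ \ \ X\in\fn,\ C\in\cl M.$$
As $\cl A$ is radially closed, the closed unit ball of $\fn$ is $\rt(\cl A)$. The completion $\fX$ of $\fn$ is a right Banach
$\cl M$-module, and the inclusion of $\fn$ in $\cl M$ extends to a contractive module map $j:\fX\to\cl M$,
which we do not assume to be injective. For a projection $G\in\fn$ and $\xi\in\fX$, we write
$$G\xi:=Gj(\xi)\in\fn\ \mbox{ and }\ G^\perp\xi:=\xi-G\xi.$$
Both operations are bounded on $\fX$, commute with the right action of $\cl M$, and reduce to the usual products on $\fn$.

\begin{lemma}\label{l_series}
Let $X_n\in\fn$, $n\in\bb N$, have mutually orthogonal ranges, and suppose that $\sum_n\|X_n\|_{\cl A}<\infty$.
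Then the sum of the series $\sum_nX_n$ in $\fX$ belongs to $\fn$.
\end{lemma}

\begin{proof}
We may discard the zero terms. Let $s=\sum_n\|X_n\|_{\cl A}$, $t_n=\|X_n\|_{\cl A}/s$ and
$Y_n=X_n/\|X_n\|_{\cl A}\in\rt(\cl A)$, and let $X$ be the sum of the series in the operator norm. By \eqref{eq_cs},
$$s^{-2}XX^*\le D:=\sum_nt_nY_nY_n^*.$$
The range projections of the operators $Y_n$, together with the complement of their sum, form a PVM commuting with $D$, and the finite
partial sums of the last series are in $\cl A$. Hence $D\in\cl A$, and so $X\in\fn$ and $\|X\|_{\cl A}\le s$.
The same estimate for the tails shows that the series converges to $X$ in $\|\cdot\|_{\cl A}$.
\end{proof}

\begin{lemma}\label{l_complete}
Let $\xi\in\fX$, $E\in\cl M$ be a projection, $\omega\in\cl M_*^+$ and $\ep>0$. There exists a projection $P\le E$ such that
$\omega(E-P)\le\ep$ and $\xi P\in\fn$. For such a projection, $\xi P=j(\xi)P$.
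\end{lemma}

\begin{proof}
The last statement holds because $j$ is the identity on $\fn$. Fix a sequence $(X_m)\subseteq\fn$ converging to $\xi$ in $\fX$.
In each of the two cases below, we construct decreasing projections $P_n\in\cl M$ and increasing projections $G_n\in\fn$, with
$P_0=E$, $G_0=0$ and
\begin{equation}\label{eq_loss}
\omega(P_{n-1}-P_n)\le2^{-n}\ep,\ \ \ n\in\bb N,
\end{equation}
and show that $P=\bigwedge_nP_n$ satisfies $\xi P\in\fn$.

\smallskip

\noindent{\it Case 1. } $j(\xi)=0$.
Suppose that $P_{n-1}$ and $G_{n-1}$ have been constructed. Since $G_{n-1}^\perp X_m\to G_{n-1}^\perp\xi=\xi$,
we can choose $m$ so that $Y=G_{n-1}^\perp X_m\in\fn$ satisfies $\|Y-\xi\|_{\cl A}\le2^{-n}$.
Let $T=|YP_{n-1}|$, choose $\delta>0$ with $\omega(\chi_{(0,\delta)}(T))\le2^{-n}\ep$, and set
$$P_n=P_{n-1}-\chi_{(0,\delta)}(T)\ \mbox{ and }\ C_n=YP_n\in\fn.$$
As $C_n^*C_n=T^2\chi_{[\delta,\infty)}(T)$, the range projection $L_n$ of $C_n$ satisfies $\delta^2L_n\le C_nC_n^*$,
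and so $L_n\in\fn$. It is orthogonal to $G_{n-1}$, and we let $G_n=G_{n-1}+L_n$.

We have $\|C_nP-\xi P\|_{\cl A}\le2^{-n}$ for all $n\in\bb N$. Setting $C_0=L_0=0$, we see that $\xi P$ is the sum in $\fX$ of the
absolutely convergent series with terms $D_n=(C_n-C_{n-1})P$. The range of $D_n$ is contained in that of $L_n+L_{n-1}$.
Lemma \ref{l_series} thus applies to the terms with even indices and to those with odd indices, and gives $\xi P\in\fn$.
Note that, in this case, $\xi P=j(\xi)P=0$.

\smallskip

\noindent{\it Case 2. } $\xi$ is arbitrary.
We will arrange that, in addition to \eqref{eq_loss},
\begin{equation}\label{eq_tail}
\|G_n^\perp\xi P_n\|_{\cl A}\le2^{-n},\ \ \ n\in\bb N.
\end{equation}
Given $P_{n-1}$ and $G_{n-1}$, let $\eta=G_{n-1}^\perp\xi P_{n-1}$, $Z=j(\eta)$, and let $S\le P_{n-1}$ be the support of $|Z|$.
Choose $\delta>0$ so that $R=\chi_{[\delta,\infty)}(|Z|)$ satisfies $\omega(S-R)\le2^{-n-1}\ep$.
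Since $j(\eta(P_{n-1}-S))=0$, Case 1 yields a projection $K\le P_{n-1}-S$ with
$$\omega(P_{n-1}-S-K)\le2^{-n-1}\ep\ \mbox{ and }\ \eta K=0.$$
Set $P_n=R+K$. Then \eqref{eq_loss} holds and $G_{n-1}^\perp\xi P_n=\eta R$. If $R=0$, let $G_n=G_{n-1}$.

Suppose that $R\ne0$. The elements $Y_m=G_{n-1}^\perp X_mR$ of $\fn$ converge to $\eta R$ in $\fX$, and hence to $ZR$ in the
operator norm. Since $RZ^*ZR\ge\delta^2R$, the operator $Y_m^*Y_m$ is invertible in $R\cl MR$ for all large $m$.
For such $m$, let $W_m=(Y_m^*Y_m)^{-1}Y_m^*$. Then $L_m:=Y_mW_m\in\fn$ is the range projection of $Y_m$, and it is
orthogonal to $G_{n-1}$. Moreover, $W_mZR\to R$ in the operator norm, and therefore
$$L_m\eta R=L_mZR=Y_m(W_mZR)\to\eta R\ \mbox{ in }\fX.$$
Choose $m$ with $\|\eta R-L_m\eta R\|_{\cl A}\le2^{-n}$ and set $G_n=G_{n-1}+L_m$. As
$G_n^\perp\xi P_n=L_m^\perp(G_{n-1}^\perp\xi P_n)=L_m^\perp\eta R$, we obtain \eqref{eq_tail}.

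By \eqref{eq_tail}, $\|\xi P-G_nj(\xi)P\|_{\cl A}\le2^{-n}$ for all $n\in\bb N$. Thus $\xi P$ is the sum in $\fX$ of the absolutely convergent
series $\sum_n(G_n-G_{n-1})j(\xi)P$, whose terms are in $\fn$ and have mutually orthogonal ranges.
By Lemma \ref{l_series}, $\xi P\in\fn$.
\end{proof}

\begin{theorem}\label{th_diag}
Let $\cl M$ be a von Neumann algebra and $\cl A\subseteq\cl M^+$ be a pre-corner. The following are equivalent:
\begin{itemize}
\item[(i)] $\cl A$ is a convex corner;
\item[(ii)] $\cl A\cap\cl D$ is a reflexive subset of $\cl D^+$, for every abelian von Neumann subalgebra $\cl D\subseteq\cl M$;
\item[(iii)] $\cl A$ is orthogonally closed.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) The set $\cl A\cap\cl D$ is a convex corner in a finite von Neumann algebra, and Theorem \ref{th_finite} applies.

(ii)$\Rightarrow$(iii) Each of the nets $(tA)_{t<1}$ and $(AE_F)_F$, appearing in Definitions \ref{d_cc} and \ref{d_orth}, increases to $A$ and
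lies in an abelian von Neumann subalgebra $\cl D$. It remains to note that $\cl A\cap\cl D$ is a convex corner.

(iii)$\Rightarrow$(i) We first show that $\cl A$ is almost $\sigma$-convex. Let $X=\sum_nt_nX_n$ be a $\sigma$-convex combination with
$X_n\in\rt(\cl A)$, and let $c>0$ be such that $\|X_n\|\le c$ for all $n$. Replacing $X_n$ by $c^{-1}X_n$, and $\cl A$ by the orthogonally
closed pre-corner $\{A\in c^{-2}\cl A:A\le I\}$, we may assume for this step that $\cl A$ is contained in the unit ball.
The series then converges in $\fX$ to an element $\xi$ with $\|\xi\|_{\cl A}\le1$ and $j(\xi)=X$.
If $P$ is the projection from Lemma \ref{l_complete}, then $XP=\xi P$ is in the unit ball $\rt(\cl A)$ of $\fn$, as required.

Now suppose that $A_\alpha\in\cl A$ and $A_\alpha\uparrow A$, and fix $t\in(0,1)$. Let $f(0)=0$ and $f(x)=t^{l+1}$ for
$x\in(t^{l+1},t^l]$, $l\in\bb Z$. The operator $B=f(A)$ satisfies $tA\le B\le A$, and its eigenprojections form a PVM.
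The pre-corner $\cl A[B]$, defined in \eqref{eq_pull}, is radially closed. It is also almost $\sigma$-convex, because
$\rt(\cl A[B])=\{X\in\cl M:B^{1/2}X\in\rt(\cl A)\}$.

Let $S$ be the support of $B$. Since $B\le A\le t^{-1}B$, (F2) allows us to write $A_\alpha=B^{1/2}T_\alpha B^{1/2}$, where
$T_\alpha\in(S\cl MS)^+$ and $T_\alpha\uparrow T$ for some $T\ge S$. The operators $T_\alpha+S^\perp$ belong to $\cl A[B]$ and increase to
$T+S^\perp\ge I$; hence $I\in\cl A[B]^{\sharp\sharp}$.

Apply Proposition \ref{p_lusin} to $\cl A[B]$ and the PVM of the eigenprojections of $B$. We obtain a PVM $(E_i)_{i\in\bb I}$ such that
$B=\sum_i\lambda_iE_i$ for some scalars $\lambda_i$ and, for each finite set $F\subseteq\bb I$, projections $Q_k\uparrow E_F$ that commute with $B$
and satisfy $BQ_k\in\cl A$. Let $Q_0=0$. Definition \ref{d_orth}, applied to the operator $BE_F$ and the PVM consisting of $E_F^\perp$ and
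$Q_k-Q_{k-1}$, $k\in\bb N$, shows that $BE_F\in\cl A$. Applied to $B$ and $(E_i)_{i\in\bb I}$, it now shows that $B\in\cl A$.
Thus $tA\in\cl A$ for every $t\in(0,1)$, and so $A\in\cl A$.
\end{proof}

Combining Theorem \ref{th_diag} with Theorems \ref{th_norm}, \ref{th_finite} and \ref{th_bdd}, we arrive at the following form
of the second anti-blocker theorem.

\begin{cor}\label{c_main}
Let $\cl A\subseteq\cl M^+$ be an orthogonally closed pre-corner. If $\cl M$ is finite, or $\cl A$ is norm closed, or
$\cl A^\sharp$ is bounded, then $\cl A^{\sharp\sharp}=\cl A$.
\end{cor}

\begin{remark}\label{r_Md}
A PVM in $M_d$ has only finitely many non-zero members, so every radially closed pre-corner in $M_d^+$ is orthogonally closed,
and hence reflexive and closed. Thus Definition \ref{d_cc} agrees in $M_d$ with the one in \cite{BTW}, and
\cite[Theorem 4.5]{BTW} remains true when closedness is assumed only along the rays issuing from the origin.
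\end{remark}


\section{The order anti-blocker}\label{s_order}

In this section, we prove a second anti-blocker theorem that is valid for all convex corners in all von Neumann algebras.
We fix a pre-corner $\cl A\subseteq\cl M^+$, and set
$$\cl J^+=\bigcup_{t>0}t\cl A\ \mbox{ and }\ \cl J=\cl J^+-\cl J^+.$$
Thus, $\cl J^+$ is a hereditary cone and $\cl J$ is the real linear span of $\cl A$. A linear functional $\psi:\cl J\to\bb R$ is
\emph{positive} if $\psi\ge0$ on $\cl J^+$; it is not required to be bounded. A positive functional $\psi$ is \emph{order continuous} if
$\psi(A_\alpha)\to\psi(A)$ whenever $A\in\cl J^+$ and $A_\alpha\uparrow A$.

\begin{definition}\label{d_order}
The \emph{order anti-blocker} $\cl A^\times$ of $\cl A$ is the set of all order continuous positive functionals $\psi$ on $\cl J$ with
$\psi\le1$ on $\cl A$. We let
$$\cl A^{\times\times}=\{A\in\cl J^+:\psi(A)\le1\mbox{ for all }\psi\in\cl A^\times\}.$$
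\end{definition}

If $\cl A$ contains an invertible element then $\cl J=\cl M^h$ and $\cl A^\times=\cl A^\sharp$.
In general, $\cl J$ is not a lattice, and the band decomposition used in the classical theory is not available.
The next lemma is a substitute for it. If $\psi$ is a positive functional on $\cl J$ and $X\in\cl M$ is such that $XX^*\in\cl J^+$,
we let $\psi_X$ be the positive functional on $\cl M$ given by $\psi_X(T)=\psi(XTX^*)$, $T\in\cl M^h$.

\begin{lemma}\label{l_normal}
For every positive functional $\psi$ on $\cl J$, there exists an order continuous positive functional $\tilde\psi$ on $\cl J$ such that
$\tilde\psi\le\psi$ on $\cl J^+$ and
\begin{equation}\label{eq_normal}
\tilde\psi(XTX^*)=(\psi_X)^{\rm n}(T)\ \mbox{ whenever }XX^*\in\cl J^+\mbox{ and }T\in\cl M^+.
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi_{XC}=\psi_X(C\,\cdot\,C^*)$, (F3) gives
\begin{equation}\label{eq_cov}
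(\psi_{XC})^{\rm n}(I)=(\psi_X)^{\rm n}(CC^*),\ \ \ C\in\cl M.
\end{equation}
By \eqref{eq_cov} and (F2), if $YY^*\le XX^*\in\cl J^+$ then $(\psi_Y)^{\rm n}(I)\le(\psi_X)^{\rm n}(I)$. Hence the formula
$\tilde\psi(XX^*)=(\psi_X)^{\rm n}(I)$ defines a function on $\cl J^+$, and $0\le\tilde\psi\le\psi$ there.
Taking $C=T^{1/2}$ in \eqref{eq_cov}, we obtain \eqref{eq_normal}.

Fix $B\in\cl J^+$. By \eqref{eq_normal}, the composition of $\tilde\psi$ with the order isomorphism $T\mapsto B^{1/2}TB^{1/2}$ from (F2)
is the restriction of a normal positive functional. Thus, on the cone of the positive elements dominated by a multiple of $B$, the function
$\tilde\psi$ is additive and positively homogeneous, and preserves the suprema of increasing nets.
Any two elements of $\cl J^+$, and any increasing net with supremum in $\cl J^+$, lie in a cone of this form.
Hence $\tilde\psi$ extends to an order continuous positive functional on $\cl J$.
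\end{proof}

\begin{theorem}\label{th_order}
Let $\cl M$ be a von Neumann algebra and $\cl A\subseteq\cl M^+$ be a pre-corner. The following are equivalent:
\begin{itemize}
\item[(i)] $\cl A^{\times\times}=\cl A$;
\item[(ii)] if $A\in\cl J^+$ and $A_\alpha\uparrow A$ for a net $(A_\alpha)$ in $\cl A$, then $A\in\cl A$.
\end{itemize}
In particular, $\cl A^{\times\times}=\cl A$ for every convex corner $\cl A$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) holds because the elements of $\cl A^\times$ are order continuous.

(ii)$\Rightarrow$(i) Clearly, $\cl A\subseteq\cl A^{\times\times}$. Let $B\in\cl A^{\times\times}$ and $X=B^{1/2}$.
Since $X\cl M^+X\subseteq\cl J^+$, condition (ii) implies that $\cl A[B]$ is a convex corner. It contains a positive multiple of $I$,
and is therefore reflexive by Theorem \ref{th_bdd}. We have to show that $I\in\cl A[B]$; it thus suffices to fix
$\omega\in\cl A[B]^\sharp$ and prove that $\omega(I)\le1$.

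Let $\varphi(A)=\inf\{t>0:A\in t\cl A\}$, $A\in\cl J^+$. The function $\varphi$ is finite, monotone and sublinear, and
\begin{equation}\label{eq_dom}
\omega(T)\le\varphi(XTX),\ \ \ T\in\cl M^+.
\end{equation}
For $Y\in\cl J$, set
$$q(Y)=\inf\left\{\varphi(A)-\omega(T):A\in\cl J^+,\ T\in\cl M^+,\ Y+XTX\le A\right\}.$$
Write $Y=Y_1-Y_2$ with $Y_1,Y_2\in\cl J^+$. The pair $(A,T)=(Y_1,0)$ is allowed in the infimum. For any allowed pair we have
$XTX\le A+Y_2$, and hence $\varphi(A)-\omega(T)\ge-\varphi(Y_2)$ by \eqref{eq_dom}. Thus $q$ is real-valued; it is clearly sublinear.
By the Hahn-Banach Theorem, there is a linear functional $\psi\le q$ on $\cl J$. For $A\in\cl J^+$ and $T\in\cl M^+$, we have
$$q(A)\le\varphi(A),\ \ q(-A)\le0\ \mbox{ and }\ q(-XTX)\le-\omega(T).$$
It follows that $0\le\psi\le\varphi$ on $\cl J^+$ and that $\omega\le\psi_X$. The functional $\tilde\psi$ from Lemma \ref{l_normal}
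therefore belongs to $\cl A^\times$. As $\omega$ is normal, (F3) gives $\omega\le(\psi_X)^{\rm n}$, and so
$$\omega(I)\le(\psi_X)^{\rm n}(I)=\tilde\psi(B)\le1.$$
\end{proof}


\section{Consequences of reflexivity}\label{s_cons}

\subsection{Subadditive weights}

A \emph{subadditive weight} on $\cl M$ is a monotone, subadditive, positively homogeneous function
$\varphi:\cl M^+\to[0,\infty]$ with $\varphi(0)=0$; it is a \emph{weight} if it is additive.
We call $\varphi$ \emph{normal} if $\varphi(A_\alpha)\to\varphi(A)$ whenever $A_\alpha\uparrow A$, and
\emph{conditionally normal} if this is required only when $\varphi(A)<\infty$.

The map $\varphi\mapsto\cl A_\varphi:=\{A\in\cl M^+:\varphi(A)\le1\}$ is a bijection from the subadditive weights onto the radially closed
pre-corners, its inverse being given by the Minkowski functional. By homogeneity, $\varphi$ is normal if and only if
$\cl A_\varphi$ is a convex corner, and $\varphi$ is norm (resp. weak*) lower semi-continuous if and only if $\cl A_\varphi$ is
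norm (resp. weak*) closed. Since $\cl A_\varphi^\sharp=\{\omega\in\cl M_*^+:\omega\le\varphi\}$, the set $\cl A_\varphi$ is reflexive
if and only if $\varphi$ is a pointwise supremum of normal positive functionals.
Problem 1.10 of \cite{Haa} asks whether every normal subadditive weight is weak* lower semi-continuous.

\begin{cor}\label{c_weights}
Let $\cl M$ be a von Neumann algebra. The following hold:
\begin{itemize}
\item[(i)] All normal subadditive weights on $\cl M$ are weak* lower semi-continuous if and only if $\cl M$ is finite.
\item[(ii)] A normal subadditive weight is a supremum of normal positive functionals if and only if it is norm lower semi-continuous.
This is always the case if it is finite-valued.
\item[(iii)] A subadditive weight is normal if and only if its restriction to every abelian von Neumann subalgebra is normal.
\item[(iv)] A subadditive weight is conditionally normal if and only if it is a pointwise supremum of conditionally normal weights.
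\end{itemize}
\end{cor}

\begin{proof}
(i) and (ii) follow from Theorems \ref{th_norm}, \ref{th_finite} and \ref{th_bdd}.

(iii) If the restrictions of $\varphi$ are normal then $\cl A_\varphi$ is orthogonally closed, and Theorem \ref{th_diag} applies.
The converse is trivial.

(iv) Let $\varphi$ be conditionally normal and $\cl A=\cl A_\varphi$; then $\cl J^+=\{A:\varphi(A)<\infty\}$.
By Theorem \ref{th_order} and homogeneity, $\varphi=\sup\{\psi:\psi\in\cl A^\times\}$ on $\cl J^+$.
Since $\cl J^+$ is a hereditary cone, each $\psi\in\cl A^\times$ becomes a conditionally normal weight when it is given the value $\infty$
on $\cl M^+\setminus\cl J^+$, and $\varphi$ is the supremum of these weights. The converse follows by interchanging two suprema.
\end{proof}

We next explain why additive weights give rise to no counterexamples. For a subadditive weight $\varphi$, let $\fX_\varphi$ be the
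Hausdorff completion of $\{X\in\cl M:\varphi(XX^*)<\infty\}$ with respect to the seminorm $\|X\|_\varphi=\varphi(XX^*)^{1/2}$,
which is the Minkowski functional of $\rt(\cl A_\varphi)$.

\begin{prop}\label{p_banach}
Let $\varphi$ be a subadditive weight on $\cl M$ that is normal on every abelian von Neumann subalgebra.
If $\fX_\varphi$ is a reflexive Banach space then $\varphi$ is a supremum of normal positive functionals.
\end{prop}

\begin{proof}
By Corollary \ref{c_weights}, $\cl A=\cl A_\varphi$ is a convex corner, and it suffices to show that it is norm closed.
Let $A_n\in\cl A$ converge to $A$ in norm; then $A_n^{1/2}\to A^{1/2}$ in norm and $\|A_n^{1/2}\|_\varphi\le1$.
By the reflexivity of $\fX_\varphi$ and Mazur's Theorem, there are elements $Y_n\in{\rm conv}\{A_k^{1/2}:k\ge n\}\subseteq\rt(\cl A)$
forming a Cauchy sequence for $\|\cdot\|_\varphi$. Passing to a subsequence, we may assume that the operators
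$D_n=2^n(Y_{n+1}-Y_n)$ are contractions in $\rt(\cl A)$. By Lemma \ref{l_root} (ii),
$$A^{1/2}=Y_m+\sum_{n\ge m}2^{-n}D_n\in(1+2^{1-m})\,\rt(\cl A),\ \ \ m\in\bb N.$$
Since $\cl A$ is radially closed, $A\in\cl A$.
\end{proof}

If $\varphi$ is a weight then $\fX_\varphi$ is a Hilbert space. In this case, Proposition \ref{p_banach} is the combination of
Haagerup's representation of normal weights \cite{Haa} with the theorem of Blecher and Choi \cite[Theorem 1.2]{BC}.

\subsection{Parameters and entropy}

The parameters introduced in \cite{BTW} make sense for a convex corner $\cl A$ in any von Neumann algebra. Let
\begin{align*}
N(\cl A)&=\sup\{\beta\ge0:\beta I\in\cl A\},\ \ \ \ \gamma(\cl A^\sharp)=\sup\{\omega(I):\omega\in\cl A^\sharp\},\\
M(\cl A)&=\inf\left\{\sum_{i=1}^k\lambda_i:k\in\bb N,\ \lambda_i>0,\ A_i\in\cl A,\ \sum_{i=1}^k\lambda_iA_i\ge I\right\}.
\end{align*}
The \emph{entropy} of a normal state $\rho$ over $\cl A$ is $H_{\cl A}(\rho)=\inf_{A\in\cl A}-\rho(\log A)$, where
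$\rho(\log A)\in[-\infty,\infty)$ is the integral of the logarithm against the spectral distribution of $A$ in the state $\rho$.
We use the conventions $\inf\emptyset=\frac10=\infty$ and $\frac1\infty=0$.
The next corollary shows that the identities of \cite[Theorems 4.11 (ii) and 6.6]{BTW} hold for all convex corners,
including the non-reflexive ones.

\begin{cor}\label{c_param}
Let $\cl M$ be a von Neumann algebra and $\cl A\subseteq\cl M^+$ be a convex corner. Then
$$M(\cl A)=\frac1{N(\cl A)}=\gamma(\cl A^\sharp)\ \mbox{ and }\ \sup_\rho H_{\cl A}(\rho)=\log M(\cl A),$$
where $\rho$ ranges over the normal states of $\cl M$.
\end{cor}

\begin{proof}
The first equality is a consequence of convexity and hereditarity. By the definitions,
$N(\cl A)\le N(\cl A^{\sharp\sharp})=1/\gamma(\cl A^\sharp)$. If $\gamma(\cl A^\sharp)=\infty$ then all these quantities vanish;
otherwise, they coincide by Theorem \ref{th_bdd}.

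Testing the infimum on the multiples of $I$, we see that $H_{\cl A}(\rho)\le-\log N(\cl A)$ for all $\rho$.
If $0\ne\omega\in\cl A^\sharp$ and $\rho=\omega/\omega(I)$, then Jensen's inequality gives
$-\rho(\log A)\ge-\log\rho(A)\ge\log\omega(I)$ for every $A\in\cl A$. Thus $\sup_\rho H_{\cl A}(\rho)\ge\log\gamma(\cl A^\sharp)$.
\end{proof}


\section{Some examples}\label{s_ex}

By Theorem \ref{th_finite}, norm closedness can be omitted from Theorem \ref{th_norm} (ii) only when $\cl M$ is finite.
In this section, we test the sharpness of our statements in three other directions.

\begin{example}
Closedness under suprema can be omitted from Theorem \ref{th_norm} (ii) only when $\cl M$ is finite dimensional.
Indeed, an infinite dimensional von Neumann algebra has a state $\psi$ that is not normal. The set
$\{A\in\cl M^+:\psi(A)\le1\}$ is a norm closed pre-corner containing $I$. It is not a convex corner, and hence it is not reflexive.
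\end{example}

\begin{example}
The two monotone limits in Theorem \ref{th_norm} (i) and Proposition \ref{p_finite} cannot be merged into one, even if $\cl M$ is abelian.
Let $\Omega$ be the set of all characters of $L^\infty[0,1]$, $\cl M=L^\infty[0,1]\oplus\ell^\infty(\Omega)$, and
$$\cl A=\left\{(f,g)\in\cl M^+:\kappa(f)+g(\kappa)\le1\mbox{ for all }\kappa\in\Omega\right\}.$$
This is a norm closed pre-corner. Let $F\subseteq\Omega$ be finite, and partition $[0,1]$ into $n$ intervals of equal length.
Each character takes the value one on the characteristic function of exactly one of them. Hence there is a set $U$ of measure at most $|F|/n$ such that
$(1-\chi_U,\chi_F)\in\cl A$. It follows that $I$ is in the weak* closure of $\cl A$, and so $I\in\cl A^{\sharp\sharp}$.
Suppose that $(f_\alpha,g_\alpha)\in\cl A$ and $(f_\alpha,g_\alpha)\uparrow I$. For $\beta\ge\alpha$ and $\kappa\in\Omega$, we have
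$\kappa(f_\alpha)\le\kappa(f_\beta)\le1-g_\beta(\kappa)$, and the right hand side tends to zero with $\beta$.
Thus $f_\alpha=0$ for all $\alpha$, a contradiction. Hence $I\notin\cl A^{\rm m}$.
\end{example}

\begin{example}\label{e_order}
In Theorem \ref{th_order}, it is not enough to use the restrictions to $\cl J$ of the normal functionals on $\cl M$.
Let $\cl C$ be the convex corner from Proposition \ref{p_example}. Then $vv^*\in\cl J^+$ because $\frac14vv^*\in\cl C$, and
$vv^*\in\overline{\cl C}\subseteq\cl C^{\sharp\sharp}$. Therefore
$$\cl C^{\times\times}=\cl C\subsetneq\cl C^{\sharp\sharp}\cap\cl J^+.$$
Equivalently, a normal subadditive weight may fail to be lower semi-continuous at a point where its value is finite.
\end{example}


\begin{thebibliography}{99}

\bibitem{Bik1}
{\sc A. M. Bikchentaev},
{\it The Haagerup problem on subadditive weights on W*-algebras},
Russian Math. (Iz. VUZ) 55 (2011), no. 10.

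\bibitem{Bik2}
{\sc A. M. Bikchentaev},
{\it The Haagerup problem on subadditive weights on W*-algebras. II},
Russian Math. (Iz. VUZ) 57 (2013), no. 12.

\bibitem{BC}
{\sc D. P. Blecher and I. Choi},
{\it A solution to Haagerup's problem: Normality of weights is commutatively determined},
preprint (2026), arXiv:2610.35774.

\bibitem{BL}
{\sc D. P. Blecher and L. E. Labuschagne},
{\it Quantum integrals (With an Appendix on the solution to Haagerup's weight problem)},
preprint (2026), arXiv:2610.06771.

\bibitem{BTW1}
{\sc G. Boreland, I. G. Todorov and A. Winter},
{\it Sandwich theorems and capacity bounds for non-commutative graphs},
J. Combin. Theory Ser. A 177 (2021), 105302.

\bibitem{BTW}
{\sc G. Boreland, I. G. Todorov and A. Winter},
{\it Information theoretic parameters of non-commutative graphs and convex corners},
Illinois J. Math. 66 (2022). Statements are numbered as in the arXiv version of March 2021.

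\bibitem{CHW}
{\sc E. Chetcuti, J. Hamhalter and H. Weber},
{\it The order topology for a von Neumann algebra},
Studia Math. 230 (2015), arXiv:1411.1890.

\bibitem{Choi}
{\sc I. Choi},
{\it A solution to Haagerup's problem and positive Hahn-Banach separation theorems in operator algebras},
arXiv:2501.16832 (2025).

\bibitem{CJ}
{\sc I. Choi and S. Jo},
{\it A counterexample to Haagerup's problem on subadditive weights},
preprint (2026), arXiv:2608.23896.

\bibitem{DDP}
{\sc P. G. Dodds, T. K. Dodds and B. de Pagter},
{\it Noncommutative K\"{o}the duality},
Trans. Amer. Math. Soc. 339 (1993), 717--750.

\bibitem{Dou}
{\sc R. G. Douglas},
{\it On majorization, factorization, and range inclusion of operators on Hilbert space},
Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{DSW}
{\sc R. Duan, S. Severini and A. Winter},
{\it Zero-error communication via quantum channels, noncommutative graphs, and a quantum Lov\'{a}sz number},
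IEEE Trans. Inform. Theory 59 (2013), 1164--1174.

\bibitem{Ful}
{\sc D. R. Fulkerson},
{\it Anti-blocking polyhedra},
J. Combin. Theory Ser. B 12 (1972), 50--71.

\bibitem{GLS}
{\sc M. Gr\"{o}tschel, L. Lov\'{a}sz and A. Schrijver},
{\it Relaxations of vertex packing},
J. Combin. Theory Ser. B 40 (1986), 330--343.

\bibitem{Haa}
{\sc U. Haagerup},
{\it Normal weights on W*-algebras},
J. Funct. Anal. 19 (1975), 302--317.

\bibitem{KR}
{\sc R. V. Kadison and J. R. Ringrose},
{\it Fundamentals of the theory of operator algebras II},
Academic Press, 1986.

\bibitem{Knuth}
{\sc D. E. Knuth},
{\it The sandwich theorem},
Electron. J. Combin. 1 (1994), A1.

\bibitem{MAN}
{\sc T. Mori, I. Amemiya and H. Nakano},
{\it On the reflexivity of semi-continuous norms},
Proc. Japan Acad. 31 (1955), 684--685.

\bibitem{Saito}
{\sc K. Sait\^{o}},
{\it Non-commutative extension of Lusin's theorem},
T\^{o}hoku Math. J. 19 (1967), 332--340.

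\bibitem{Tak}
{\sc M. Takesaki},
{\it Theory of operator algebras I},
Springer, 2002.

\end{thebibliography}

\end{document}
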